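\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Autc}{\mathrm{Aut}_{\mathrm{c}}}
\newcommand{\Isoc}{\mathrm{Iso}_{\mathrm{c}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Concordances up to link-homotopy]{A four-dimensional proof of the link-homotopy classification of concordances between slice links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Yasuhara proved that concordances between slice links are classified up to link-homotopy by their $4$-dimensional Milnor invariants. Their proof rests on two theorems of Bartels and Teichner, obtained by surgery and Morse theory in dimension five, and on a diagrammatic classification of ribbon $2$-string links. We give a short proof that uses none of these results. The main step is an elementary proof that $2$-links are link-homotopically trivial, by finger moves and the Krull intersection theorem for nilpotent groups.
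\end{abstract}

\maketitle

\section*{Introduction}

Manifolds and embeddings are smooth in what follows, and links are ordered and oriented.

Given $n$-component links $L$ and $L'$ inside the ball $B^3$, let $\CC(L,L')$ be the set of \emph{concordances} from $L$ to $L'$. These are the unions of $n$ disjoint embedded annuli in $B^3\times[0,1]$, the $i$th of which joins $L_i\times\{0\}$ to $L'_i\times\{1\}$. We write $\CC(L)$ for $\CC(L,L)$, $C\cdot C'$ for the stacking product, and $\overline C$ for $C$ turned upside down. A \emph{link-homotopy} of a surface in a $4$-manifold is a continuous homotopy through proper maps which fixes the boundary and keeps distinct components disjoint. The resulting equivalence relation is denoted by $\sim$.

\subsection*{Artin-type and Milnor-type invariants}

We recall the invariants of \cite{MY}. For a link or a surface $S$ in a ball, let $\pi_S$ be the fundamental group of the complement. The \emph{reduced group} $\R\pi_S$ is its quotient by the relations $[m,g^{-1}mg]=1$, for all meridians $m$ and all $g\in\pi_S$. For the trivial link we get the reduced free group $\R F_n$.

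Let $C\in\CC(L,L')$. By Stallings' theorem \cite{Stallings}, the inclusions of the two ends induce isomorphisms on all lower central quotients. Since reduced groups are nilpotent, they also induce isomorphisms
\[
\R\pi_L\longrightarrow \R\pi_C\longleftarrow \R\pi_{L'} .
\]
Let $\varphi_C\colon \R\pi_{L'}\to\R\pi_L$ be the composite. Clearly $\varphi_{C\cdot C'}=\varphi_C\circ\varphi_{C'}$.

Choose basing arcs from a point $p\in\partial B^3$ to the components of $L$ and $L'$, and let $m_i$ and $m_i'$ be the corresponding meridians. An $i$th \emph{longitude} is a path alongside $C_i$ from bottom to top, closed up by the basing arcs and $p\times[0,1]$. Its class $l_i\in\R\pi_L$ satisfies
\begin{equation}\label{eq:conj}
\varphi_C(m_i')=l_i^{-1}m_il_i .
\end{equation}
So $\varphi_C$ lies in the set $\Isoc(\R\pi_{L'},\R\pi_L)$ of isomorphisms taking each $m'_i$ to a conjugate of $m_i$. For $L=L'$ this set is a group, $\Autc(\R\pi_L)$.

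If $L$ is slice, the $m_i$ identify $\R\pi_L$ with $\R F_n$. For distinct indices $j_1,\dots,j_s,i$, the \emph{Milnor invariant} $\mu^{(4)}_C(j_1\cdots j_si)$ is then the coefficient of $X_{j_1}\cdots X_{j_s}$ in the Magnus expansion $m_j\mapsto 1+X_j$ of $l_i$.

We reprove the following classification. It consists of Theorems 2 and 4\,(iii) of \cite{MY}, in the form for two links given in the body of that paper.

\begin{thm}[Meilhan--Yasuhara]\label{thm:main}
Let $L$ and $L'$ be concordant links.
\begin{itemize}
\item[(i)] The isomorphism $\varphi_C$ is a link-homotopy invariant of $C\in\CC(L,L')$.
\item[(ii)] If $L$ and $L'$ are slice, then $C\mapsto\varphi_C$ induces a bijection
\[
\CC(L,L')/{\sim}\;\longrightarrow\;\Isoc(\R\pi_{L'},\R\pi_L).
\]
In particular, $\CC(L)/{\sim}$ is a group isomorphic to $\Autc(\R\pi_L)$.
\item[(iii)] If $L$ and $L'$ are slice, two elements of $\CC(L,L')$ are link-homotopic if and only if they have the same $\mu^{(4)}$-invariants for all sequences without repetition.
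\end{itemize}
\end{thm}

\subsection*{Earlier work}

The proof in \cite{MY} reduces to the trivial link by the theorem that concordance implies link-homotopy for surfaces \cite[Thm.~5]{BT}; see \cite{BPT} for all dimensions. The case of the trivial link is due to Audoux, Meilhan and Wagner \cite{AMW}. They combine the classification of ribbon $2$-string links by welded diagrams \cite{ABMW} with the theorem of Bartels and Teichner that every $2$-link is link-homotopically trivial \cite[Thm.~1]{BT}. The latter is proved with the Bousfield--Kan theorem on nilpotent quotients of free groups, spin bordism, surgery on a $5$-manifold and the $h$-cobordism theorem, followed again by \cite[Thm.~5]{BT}. For two components there is another proof, of a stronger statement, which uses Freedman's disk embedding theorem \cite{ST}.

Theorem \ref{thm:main} implies the triviality of $2$-links, so this is where the difficulty lies. We prove it directly, in the following form.

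\begin{thm}[Bartels--Teichner]\label{thm:disks}
Any two systems of disjoint embedded disks in the $4$-ball, bounded by the same trivial link, are link-homotopic.
\end{thm}

\subsection*{The present proof}

The last disk of such a system differs from a flat disk by an embedded sphere $h$ in the complement of the other disks. Let $G$ be the reduced group of these other disks, and $I\subset\Z G$ the augmentation ideal. We show that only the homology class of $h$ in the $G$-cover matters, and that this class equals $uh$ for some $u\in I^n$. Next, $uh$ consists of parallel copies of an embedded sphere, and it can be removed inside a neighborhood $S^2\times D^2$ of that sphere. This proves Theorem \ref{thm:disks} (Section \ref{sec:disks}). In Section \ref{sec:class} we pass from disks to annuli by straightening tubes, and from the trivial link to slice links by an Eckmann--Hilton argument.

Besides Stallings' theorem, we quote only the standard facts of Section \ref{sec:prelim}, Hall's theorem that $\Z G$ is Noetherian, and the fact that concordant classical string links are link-homotopic.

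Several ingredients are borrowed. Realizing the reduced group by finger moves is a standard device, see \cite{KT,BT}. The correction by linking spheres in Lemma \ref{lem:homologous} is a form of the Whitney homotopy of \cite{ST}, and dragging an arc to move a surface, as in Lemma \ref{lem:local}, is familiar from \cite{BG}. The description of a concordance as disks joined by tubes comes from \cite{AMW}, the normal form for the tubes is a geometric counterpart of that of \cite{ABMW}, and conjugating to the trivial link is the strategy of \cite{MY}. To our knowledge, the proofs of Theorem \ref{thm:disks} and Proposition \ref{prop:invert} are new.

\section{Reduced groups and finger moves}\label{sec:prelim}

\subsection{Reduced groups}

The following facts go back to Milnor \cite{Milnor}. If $S$ has $n$ components, then $\R\pi_S$ is nilpotent of class at most $n$, and is generated by any choice of one meridian for each component \cite[Lem.~1 and Cor.~2]{BT}. In particular it is finitely presented. The normal closure of a meridian is abelian, by definition. Finally, write $x_1,\dots,x_n$ for the generators of $\R F_n$. The Magnus expansion $\mathsf M(x_j)=1+X_j$, taken modulo monomials with a repeated variable, is injective on $\R F_n$ \cite[Thm.~7.11]{Yu}.

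\begin{lemma}\label{lem:magnus}
For $l\in\R F_n$, each of the following data determines the other two:
\begin{itemize}
\item[(a)] the element $l^{-1}x_il$;
\item[(b)] the coefficients in $\mathsf M(l)$ of the monomials not containing $X_i$;
\item[(c)] the image of $l$ in the reduced free group on the $x_j$, $j\ne i$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficient of $X_{j_1}\cdots X_{j_s}$ in (b) is that of $X_iX_{j_1}\cdots X_{j_s}$ in $\mathsf M(l^{-1}x_il)=1+\mathsf M(l)^{-1}X_i\mathsf M(l)$, so (a) determines (b). Injectivity of $\mathsf M$ shows that (b) determines (c). The normal closure of $x_i$ commutes with $x_i$, so (c) determines (a).
\end{proof}

\subsection{Finger moves}

Let $S$ be a generically immersed surface in a $4$-ball $W$, with disjoint components. A \emph{finger move} along an arc from a component to itself is a link-homotopy supported in a small ball around the arc. It adds to $\pi_S$ one relation $[m,g^{-1}mg]=1$, and any such relation is obtained from a suitable arc. A \emph{cusp move} creates a local double point and does not change $\pi_S$. After a perturbation, a link-homotopy between generic immersions is a sequence of isotopies, of these two moves and of their inverses. See \cite{Casson} and \cite[Ch.~1]{FQ}.

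\begin{lemma}\label{lem:finger}
Let $S\subset W$ be a properly embedded surface, and let $K\subset W\setminus S$ be a finite union of compact arcs and surfaces. There are finger moves, supported in a union $U$ of disjoint balls missing $K$, that turn $S$ into a surface $S^+$ with $\pi_{S^+}=\R\pi_S$. Moreover, up to homotopy, $W\setminus S$ is obtained from $W\setminus(S\cup U)$ by attaching $3$-cells.
\end{lemma}

\begin{proof}
Since $\R\pi_S$ is finitely presented, finitely many relations $[m,g^{-1}mg]=1$ suffice to define it. By general position the corresponding arcs can be chosen disjoint from each other and from $K$. The $3$-cells are normal disks to the arcs.
\end{proof}

\subsection{Link-homotopy invariance: proof of Theorem \ref{thm:main}~(i)}

The diagram $\R\pi_L\to\R\pi_S\leftarrow\R\pi_{L'}$ is defined for every generically immersed concordance $S$ with disjoint components. Isotopies, finger moves and cusp moves take place away from the boundary, and only add relations that already hold in $\R\pi_S$. So they preserve this diagram, up to an isomorphism of the middle term. The diagram determines $\varphi_C$. This argument is also indicated in \cite[\S4]{AMW}. \qed

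\section{Disks bounded by the trivial link}\label{sec:disks}

We write $I(G)$ for the augmentation ideal of $\Z G$. If $E$ is a disk through the basepoint of a space $X$ and $\alpha\in\pi_2(X)$, then $E+\alpha$ denotes the singular disk obtained by adding $\alpha$ to $E$. It is well defined up to homotopy in $X$ relative to its boundary.

\subsection{Homology of the reduced cover}

Let $S$ be a properly embedded surface in a $4$-ball $W$. Set $X=W\setminus S$ and $G=\R\pi_S$, and let $\widetilde X$ be the regular cover of $X$ with group $G$.

\begin{lemma}\label{lem:homologous}
Let $E\subset X$ be a properly embedded disk through the basepoint. If $\alpha,\beta\in\pi_2(X)$ have the same image in $H_2(\widetilde X)$, then $S\cup(E+\alpha)\sim S\cup(E+\beta)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:finger} with $K=E$, and set $X^\circ=X\setminus U$ and $X^+=W\setminus S^+$. Since $X$ is obtained from $X^\circ$ by attaching $3$-cells, $\alpha$ and $\beta$ lift to $\alpha^\circ,\beta^\circ\in\pi_2(X^\circ)$. For the same reason, the kernel of $H_2(\widetilde X^\circ)\to H_2(\widetilde X)$ is generated over $\Z G$ by the attaching spheres, and these are null-homotopic in $X$. We may therefore change the lift $\beta^\circ$ so that $\alpha^\circ$ and $\beta^\circ$ agree in $H_2(\widetilde X^\circ)$.

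Now $\pi_1(X^+)=G$, so $\widetilde X^\circ$ lies in the universal cover of $X^+$. By the Hurewicz theorem, $\alpha^\circ=\beta^\circ$ in $\pi_2(X^+)$. The disks $E+\alpha^\circ$ and $E+\beta^\circ$ miss the support of the finger moves, so
\[
S\cup(E+\alpha^\circ)\sim S^+\cup(E+\alpha^\circ)\sim S^+\cup(E+\beta^\circ)\sim S\cup(E+\beta^\circ).\qedhere
\]
\end{proof}

The next lemma is the Krull intersection theorem for nilpotent groups, a classical consequence of the Artin--Rees property; see \cite{NG,BD}. We recall the proof for convenience.

\begin{lemma}\label{lem:krull}
Let $G$ be a finitely generated nilpotent group, $I=I(G)$, and $M$ a finitely generated $\Z G$-module. If $h\in\bigcap_k I^kM$, then $h\in Ih$.
\end{lemma}

\begin{proof}
The ring $\Z G$ is Noetherian \cite{Hall}. Divide $M$ by a submodule that is maximal among those meeting $\Z Gh$ exactly in $Ih$. We must show that $h$ vanishes in the quotient, which we call $M$ again. By maximality, every nonzero submodule of $M$ contains a nonzero multiple of $h$, and so a nonzero element fixed by $G$.

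It suffices to show that a finitely generated module with this last property is killed by a power of $I$. We use induction on the length of a central series of $G$ with cyclic factors. Let $z$ generate its central term, and consider the endomorphism $\tau=z-1$ of $M$. For large $r$ we have $\ker\tau^r=\ker\tau^{r+1}$. Then $\tau^rM$ has no nonzero fixed element, so $\tau^r=0$. By induction, some $I^k$ kills the $G/\langle z\rangle$-module $\ker\tau$. Each $\ker\tau^{j+1}/\ker\tau^j$ embeds in $\ker\tau$, so $I^{kr}M=0$.
\end{proof}

\begin{lemma}\label{lem:divisible}
If $S$ is a union of disks, then every $h\in H_2(\widetilde X)$ satisfies $h=qh$ for some $q\in I(G)$.
\end{lemma}

\begin{proof}
Replace $X$ by a finite complex. Let $C_*$ be the cellular chain complex of $\widetilde X$, and let $I=I(G)$. For any abelian group $A$, the Thom isomorphism gives
\[
H_2(X;A)\cong H_3(W,X;A)\cong H_1(S;A)=0.
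\]
The complex $C_*/I^kC_*$ has a finite filtration with quotients $I^j/I^{j+1}\otimes_\Z C_*(X)$, so its second homology vanishes. Hence every $2$-cycle of $C_*$ lies in $I^kC_2+\partial C_3$, for all $k$. Apply Lemma \ref{lem:krull} to $M=C_2/\partial C_3$, which contains $H_2(\widetilde X)$.
\end{proof}

\subsection{Parallel copies of an embedded sphere}

Let $B$ be the round $4$-ball and $a$ a diameter. Removing a thin tubular neighborhood of $a$ leaves a manifold $N\cong S^2\times D^2$, whose core $\Sigma$ is a linking sphere of $a$. Let $\delta=\delta_1\cup\dots\cup\delta_n\subset N$ be obtained by pushing slightly into $B$ the interiors of $n$ disjoint disks of $\partial B$, away from $a$. Write $\delta_{<n}$ for the first $n-1$ of them. Take the basepoint on $\delta_n$, and join it to $\Sigma$ by a fixed path. The group $F=\pi_1(N\setminus\delta_{<n})$ is free on meridians $x_1,\dots,x_{n-1}$, and it acts on $\pi_2(N\setminus\delta_{<n})$.

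\begin{lemma}\label{lem:local}
If $u\in I(F)^n$, then $\delta_{<n}\cup(\delta_n+u\Sigma)\sim\delta$ in $N$.
\end{lemma}

\begin{proof}
It suffices to find a link-homotopy in $B\setminus a$, since it can then be pushed radially away from $a$. Write $u=\sum_k\varepsilon_kg_k$, with $\varepsilon_k=\pm1$ and $g_k\in F$. Choose disjoint arcs $c_k$ from $\delta_n$ to $a$ that represent the $g_k$ and otherwise miss $\delta\cup a$. Tube $\delta_n$ along each $c_k$ to a small linking sphere of $a$, oriented according to $\varepsilon_k$. The result is an embedded system $\delta'$ representing $\delta_{<n}\cup(\delta_n+u\Sigma)$.

Each small sphere bounds a $3$-ball that meets $a$ once. Retracting these balls and the tubes along the $c_k$ gives a diffeomorphism $\phi$ of $B$, fixed on $\partial B$, with $\phi(\delta')=\delta$. It drags $a$ to an arc $a'=\phi\circ a$, which differs from $a$ by one lasso for each $k$, running back along $c_k$ and around $\delta_n$. So, for a suitable orientation, the loop formed by $a'$ and $a$ represents
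\[
w=\prod_k g_k^{-1}x_n^{\varepsilon_k}g_k\ \in\ \R\pi_\delta=\R F_n .
\]
This product is taken in the normal closure of $x_n$, which is abelian and is a right $\Z F$-module under conjugation. In module notation, $w=x_n\cdot u$. The ideal $I(F)^n$ is spanned by products $(f_1-1)\cdots(f_n-1)$, and such a product takes $x_n$ to an iterated commutator of length $n+1$. Since $\R F_n$ has class at most $n$, we get $w=1$.

Apply Lemma \ref{lem:finger} to $\delta$, with $K=a\cup a'$. In the complement of $\delta^+$, the arcs $a$ and $a'$ are homotopic relative to their ends. In dimension four, homotopic arcs are isotopic. So there is a diffeomorphism $\psi$ of $B$, fixed on $\partial B\cup\delta^+$, with $\psi\circ a=a'$. Then $\theta=\phi^{-1}\psi$ fixes $\partial B\cup a$ pointwise. So does each homeomorphism of the Alexander isotopy from the identity to $\theta$, given by $x\mapsto t\,\theta(x/t)$ for $|x|<t$ and $x\mapsto x$ otherwise. Therefore, in $B\setminus a$,
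\[
\delta'=\phi^{-1}(\delta)\sim\phi^{-1}(\delta^+)=\theta(\delta^+)\sim\delta^+\sim\delta .
\]
The first link-homotopy misses $a$ because the finger moves miss $a'$, and the last one because they miss $a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disks}}

We use induction on the number $n$ of disks, the case $n=0$ being empty. Let $D$ and $D'$ be two systems in the $4$-ball $W$, bounded by a trivial link $O$. We may assume that both are products in a collar $\partial W\times[0,3]$, where $\partial W=\partial W\times\{0\}$. Let $\Delta\subset\partial W$ be a disk bounded by $O_n$ and disjoint from the other components. Rounding corners, define a disk and a sphere by
\[
E=(O_n\times[0,1])\cup(\Delta\times\{1\}),\qquad
h=(\Delta\times\{2\})\cup\big(D_n\setminus(O_n\times[0,2))\big).
\]
They are disjointly embedded in $X=W\setminus D_{<n}$. Join them by a vertical arc starting at a basepoint on $E$. Then $D_n$ is homotopic to $E+h$ in $X$.

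Join $h$ also to each of $D_1,\dots,D_{n-1}$ by an arc, and let $N$ be a regular neighborhood of the union of $h$ and the $n$ arcs. The normal bundle of $h$ is trivial, since $H_2(W)=0$. So $N\cong S^2\times D^2$, and $N$ meets $D_{<n}\cup E$ in $n$ boundary-parallel disks. This is the situation of Lemma \ref{lem:local}, with $\Sigma=h$ and $\delta_n\subset E$.

The map $F\to G=\R\pi_{D_{<n}}$ is onto, because its image contains a meridian of each disk. By Lemma \ref{lem:divisible}, there is thus $q\in I(F)$ with $h=qh$ in $H_2(\widetilde X)$, and hence $h=q^nh$ there. Lemmas \ref{lem:homologous} and \ref{lem:local} now give
\[
D\ \sim\ D_{<n}\cup(E+h)\ \sim\ D_{<n}\cup(E+q^nh)\ \sim\ D_{<n}\cup E .
\]
Likewise $D'\sim D'_{<n}\cup E$. Finally, apply the induction hypothesis to $D_{<n}$ and $D'_{<n}$ in the smaller ball $W\setminus(\partial W\times[0,3))$, which is disjoint from $E$. \qed

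\begin{remark}
Given a $2$-link in $S^4$, remove a ball that meets each sphere in a trivial disk. Theorem \ref{thm:disks} then shows that the $2$-link is link-homotopically trivial, which is \cite[Thm.~1]{BT}.
\end{remark}

\section{Classification of concordances}\label{sec:class}

\subsection{The trivial link}

Let $O\subset B^3$ be the trivial $n$-component link, with the same basing arcs at both ends of $W=B^3\times[0,1]$, so that $\R\pi_O=\R F_n$.

\begin{proposition}\label{prop:trivial}
The map $C\mapsto\varphi_C$ induces a bijection from $\CC(O)/{\sim}$ to $\Autc(\R F_n)$.
\end{proposition}

\begin{proof}
Let $\ell_i(C)$ be the image of the longitude $l_i$ in the reduced free group on the $x_j$, $j\neq i$. This group is the reduced group of $C\setminus C_i$. By \eqref{eq:conj} and Lemma \ref{lem:magnus}, the $\ell_i(C)$ carry the same information as $\varphi_C$. In particular they are link-homotopy invariants. We must show that they take all values, and that they determine $C$ up to link-homotopy.

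\smallskip
\emph{Disks and tubes.} Fix flat disks $D^-\subset B^3\times[0,\frac12)$ bounded by $O\times\{0\}$. Let $D\subset B^3\times(\frac12,1]$ be any system of disjoint embedded disks bounded by $O\times\{1\}$. Let $\gamma=(\gamma_i)$ be disjoint arcs, with $\gamma_i$ running from $D_i^-$ to $D_i$ and otherwise missing the disks. Joining the disks by thin tubes along $\gamma$, compatibly with orientations, gives a concordance $C(\gamma,D)$. Every $C\in\CC(O)$ is isotopic to one of this form: make $C$ a product over $[0,\frac34]$ and compress it along spanning disks of $O\times\{\frac12\}$.

Collapse the $i$th tube onto $\gamma_i$. This shows that, in any open set containing $D_i^-\cup\gamma_i\cup D_i$, the homotopy class of the $i$th annulus depends only on the homotopy class of $\gamma_i$ as a path from $D_i^-$ to $D_i$. Such a path closes up to a based loop through the two disks, the basing arcs and $p\times[0,1]$. For $\gamma_i$, this loop represents $\ell_i(C(\gamma,D))$.

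\smallskip
\emph{Realization.} Let $w_i$ be a word in the $x_j$, $j\ne i$, for each $i$. Consider the path in $\partial W$ that goes from $O_i\times\{0\}$ to $p$ along the basing arc, follows the loop $w_i$ in $B^3\times\{0\}$, climbs $p\times[0,1]$, and reaches $O_i\times\{1\}$ along the basing arc. Push these $n$ paths slightly into $W$ to get disjoint arcs $\beta_i$ from $D_i^-$ to $D_i$. By general position, the homotopy that pushes in the $i$th path misses any given arcs used for the other components, and hence also thin tubes around them. So $\beta_i$ represents $w_i$, whichever arcs are used for the other components. In particular $\ell_i(C(\beta,D))=w_i$, and all values are taken.

\smallskip
\emph{Straightening the tubes.} Let $C=C(\gamma,D)$, and choose words $w_i$ representing the $\ell_i(C)$. We may assume that $\gamma$ and $\beta$ are disjoint. Set
\[
C^i=C\big((\beta_1,\dots,\beta_i,\gamma_{i+1},\dots,\gamma_n),D\big).
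\]
We show by induction that $C^i\sim C$. The concordances $C^{i-1}$ and $C^i$ share all their components but the $i$th; call the union of these $S$. In $\R\pi_S$, the arc $\gamma_i$ represents $\ell_i(C^{i-1})=\ell_i(C)=w_i$, and so does $\beta_i$. Apply Lemma \ref{lem:finger} to $S$, with $K=D_i^-\cup D_i\cup\gamma_i\cup\beta_i$. The two arcs are homotopic in the complement of $S^+$, and hence so are the two collapsed annuli. Undoing the finger moves gives $C^{i-1}\sim C^i$. Thus $C\sim C(\beta,D)$.

If $C'=C(\gamma',D')$ has the same invariants, we can use the same words, and $C'\sim C(\beta,D')$. We may assume that $D$ and $D'$ are products near the boundary of $B^3\times[\frac12,1]$. The arcs $\beta_i$ stay close to $\partial W$, so they miss a slightly smaller ball outside of which $D$ and $D'$ agree. Theorem \ref{thm:disks}, applied in this ball, gives $C(\beta,D)\sim C(\beta,D')$.
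\end{proof}

\subsection{Slice links}

The following is the only case of \cite[Lem.~1.1]{MY} that we need. It is obtained there from \cite[Thm.~5]{BT}, and it is closely related to the uniqueness of slice disks up to link-homotopy \cite[Cor.~3.5]{AMY}. Here we deduce it from Theorem \ref{thm:disks}.

\begin{proposition}\label{prop:invert}
For every slice link $L$, there is $Z\in\CC(O,L)$ such that $Z\cdot\overline Z\sim O\times[0,1]$ and $\overline Z\cdot Z\sim L\times[0,1]$.
\end{proposition}

\begin{proof}
Write $L$ as the closure of a string link $\sigma$ in a cylinder $D^2\times[0,1]\subset B^3$, and let $\mathbf 1$ be the trivial string link. A concordance of string links consists of $n$ squares in $D^2\times[0,1]^2$ that are products along the two sides. The boundary of a concordance from $\mathbf 1$ to $\sigma$ is, up to orientation, a copy of $L$. So slice disks for $L$ give such a concordance $Y$. We write $\id$ for product concordances.

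String links are classified up to link-homotopy by their action on $\R F_n$ \cite[Thm.~1.7]{HL}, and this action is a concordance invariant by Stallings' theorem. Hence there is a link-homotopy from $\sigma$ to $\mathbf 1$. Its track $T$ is a singular concordance from $\sigma$ to $\mathbf 1$ with disjoint components. Shortening the homotopy shows that $T\cdot\overline T\sim\id$ and $\overline T\cdot T\sim\id$. Also $Y\cdot\overline Y\sim\id$ by Theorem \ref{thm:disks}, since both sides are embedded disks bounded by a trivial link.

Consider the monoid of link-homotopy classes of singular concordances from $\mathbf 1$ to $\mathbf 1$ with disjoint components. Such a concordance is standard over the whole boundary of $[0,1]^2$. So it can be shrunk into $D^2\times Q$, for any small square $Q\subset[0,1]^2$, and extended by the product. Moving two small squares around each other shows that the monoid is commutative, exactly as for $\pi_2$. Therefore
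\[
(\overline T\cdot\overline Y)\cdot(Y\cdot T)\ \sim\ (Y\cdot T)\cdot(\overline T\cdot\overline Y)\ \sim\ Y\cdot\overline Y\ \sim\ \id .
\]
Multiplying by $T$ on the left and by $\overline T$ on the right gives $\overline Y\cdot Y\sim\id$.

Extend $Y$ by the product on the closing arcs of $L$. This gives a concordance from a trivial link to $L$, and the link-homotopies above extend as well. Precomposing with the track of an isotopy from $O$ to this trivial link, we obtain $Z$.
\end{proof}

\subsection{Link-homotopy classification: proof of Theorem \ref{thm:main}~(ii) and (iii)}

Take $Z\in\CC(O,L)$ and $Z'\in\CC(O,L')$ as in Proposition \ref{prop:invert}. Then $C\mapsto Z\cdot C\cdot\overline{Z'}$ induces a bijection from $\CC(L,L')/{\sim}$ to $\CC(O)/{\sim}$, with inverse $C\mapsto\overline Z\cdot C\cdot Z'$. On invariants it acts by $f\mapsto\varphi_Z\circ f\circ\varphi_{\overline{Z'}}$, which is a bijection from $\Isoc(\R\pi_{L'},\R\pi_L)$ to $\Autc(\R F_n)$. So the bijection of (ii) follows from Proposition \ref{prop:trivial}. For $L=L'$ it is multiplicative, and is thus an isomorphism of groups.

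By \eqref{eq:conj} and Lemma \ref{lem:magnus}, the element $\varphi_C(m_i')$ determines, and is determined by, the integers $\mu^{(4)}_C(j_1\cdots j_si)$ with distinct indices, whichever longitude is used to define them. Since the $m'_i$ generate $\R\pi_{L'}$, (iii) follows from (ii). \qed

\end{document}
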